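\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]

\begin{document}

\title{\sc On the central limit theorem for the trimmed Kolmogorov distance: A short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fit to a contamination neighbourhood of a model can be measured by the Kolmogorov distance from the model to the trimmings of the empirical distribution. Del Barrio, Inouzhe and Matr\'an showed that this statistic, centred and scaled, converges to the supremum of a Gaussian process. Their proof combines a differentiability theorem for constrained best approximations with a strong approximation of the quantile process. We give a short proof that uses neither. The statistic is a supremum of affine functions of the empirical distribution function, so its error is enclosed between two fixed Lipschitz functionals of the empirical process, and Donsker's theorem applies. The density and nondegeneracy assumptions of the original result are not needed. In particular, the theorem now covers the null hypothesis, and it extends to arbitrary distribution functions.
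\end{abstract}

\section{Introduction}

Given enough real data, a goodness-of-fit test will reject almost any model, however well that model describes the data \citep{Berkson}. One remedy is to enlarge the null hypothesis so that it tolerates small departures \citep{HL}. A natural enlargement of a probability $P_0$ on the line is the contamination neighbourhood of \cite{Huber},
$$\mathcal V_\alpha(P_0)=\{(1-\alpha)P_0+\alpha Q:\ Q \mbox{ a probability}\},\qquad 0\le\alpha<1 .$$
Throughout we put $c=1/(1-\alpha)$. The $\alpha$-trimmings of a probability $P$ are the members of
$$R_\alpha(P)=\{\tilde P \mbox{ a probability}:\ \tilde P\le cP\},$$
that is, the probabilities with a $P$-density bounded by $c$. Thus $P\in\mathcal V_\alpha(P_0)$ exactly when $P_0\in R_\alpha(P)$. This equivalence was used with Wasserstein metrics by \cite{AE11,AE12}.

Write $F_0$ and $F$ for the distribution functions (d.f.'s) of $P_0$ and $P$, and $\|\cdot\|$ for the uniform norm. \cite{BIMa} proposed to assess the model through the trimmed Kolmogorov distance
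$$d_K(F_0,R_\alpha(F))=\inf_{\tilde F\in R_\alpha(F)}\|F_0-\tilde F\|$$
and its estimator $d_K(F_0,R_\alpha(F_n))$, where $F_n$ is the empirical d.f.\ of an i.i.d.\ sample $X_1,\dots,X_n$ from $F$. Their main result, Theorem 4.1 there, is a central limit theorem for this estimator. It extends the theorem of \cite{Ragh} for the untrimmed statistic.

The original proof works on the quantile scale and rests on the companion paper \cite{BIMb}. The distance is first rewritten as the error of best approximation of $F_0\circ F^{-1}$ by Lipschitz functions with prescribed boundary values. A best approximant is built from two envelopes, and a directional differentiability theorem is proved for its error. The quantile process is then strongly approximated by a weighted Brownian bridge, and a first-order condition shows that the weight is constant at the points that matter. This route requires a positive continuous density for $F_0(X_1)$, and a nondegeneracy condition which fails whenever the null hypothesis is true. We know of no other proof. Later work on this statistic \citep{Ban} and on a kernel analogue \citep{Ino} calibrates its tests by finite-sample bounds.

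In this paper we avoid the empirical quantile function altogether. Lemma \ref{formula} expresses the distance, for any two d.f.'s, as a supremum of affine functions of $F$. Applied to $F_n$, it gives the estimation error exactly as a penalized supremum of the ordinary empirical process. Monotonicity in the penalty then yields the limit law. The only external result used is Donsker's theorem.

The ingredients have clear antecedents. On the quantile scale, the three-term maximum in Lemma \ref{formula} appears in Theorem 3.3 of \cite{BIMb}, which builds on \cite{Ubhaya}. Our proof of the lemma uses a single one-sided envelope, a variant of the extension formula of \cite{McShane}. The limit of the penalized supremum is the classical derivative of a maximum \citep{Danskin}. For its use in the delta method see \cite{FS} and \cite{CCR}; the latter paper shortens Raghavachari's proof in this way and removes his continuity assumptions. Our contribution is to obtain the formula directly on the scale of d.f.'s and to use it in place of the whole quantile argument. The facts just credited are proved below in the form we need.

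Section \ref{trim} contains the formula for the distance. Section \ref{clt} states the limit theorem, checks that it contains the original one, and gives examples and an extension. Section \ref{conc} concludes, and the limit theorems are proved in the Appendix. Results of other papers are numbered as in their arXiv versions.

\section{Trimming and a formula for the distance}\label{trim}

We regard d.f.'s as functions on $[-\infty,\infty]$. A d.f.\ $\tilde F$ belongs to $R_\alpha(F)$ if and only if $\tilde F-cF$ is nonincreasing, since this says that $cP-\tilde P$ is a nonnegative measure. In that case $\tilde F-cF$ takes its values in $[1-c,0]$.

For a bounded function $g$ on a totally ordered set, define
$$\Lambda(g)=\max\Big(\sup_x g(x),\ \sup_x\big(1-c-g(x)\big),\ \sup_{x\le y}\tfrac12\big(g(y)-g(x)\big)\Big).$$
If $k$ is nonincreasing with values in $[1-c,0]$, then
\begin{equation}\label{easy}
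\Lambda(g)\le\|g-k\|,
\end{equation}
because $g\le g-k$, $\ 1-c-g\le k-g$, and $g(y)-g(x)\le(g-k)(y)+(k-g)(x)$ for $x\le y$.

\begin{lemma}\label{formula}
Let $F_0$ and $F$ be any d.f.'s, and let $J=[x_0,x_1]\subset[-\infty,\infty]$ satisfy $F(x_0)=0$ and $F(x_1)=1$. Then
$$d_K(F_0,R_\alpha(F))=\Lambda(F_0-cF),$$
where the suprema in $\Lambda$ run over $J$.
\end{lemma}

\noindent\textbf{Proof.}
Put $\lambda=\Lambda(F_0-cF)$, so that $\lambda\ge F_0(x_0)\ge0$. Taking $k=\tilde F-cF$ in (\ref{easy}) gives $\lambda\le\|F_0-\tilde F\|$ for every $\tilde F\in R_\alpha(F)$.

For the converse, the three terms of $\Lambda$ tell us that, for $x,y\in J$,
\begin{align}
F_0(y)-\lambda&\le cF(y),\label{a}\\
1&\le F_0(x)+\lambda+c\,(1-F(x)),\label{b}\\
F_0(y)-\lambda&\le F_0(x)+\lambda+c\,(F(y)-F(x))^+ .\label{c}
\end{align}
(For $x>y$, (\ref{c}) holds because $F_0$ is nondecreasing.) Define
$$h(t)=\min\Big(1,\ ct,\ \inf_{x\in J}\big[F_0(x)+\lambda+c\,(t-F(x))^+\big]\Big),\qquad 0\le t\le1 .$$
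As an infimum of nonnegative, nondecreasing, $c$-Lipschitz functions, $h$ has these three properties. Also $h(0)=0$, and $h(1)=1$ by (\ref{b}). Hence $\tilde F=h\circ F\in R_\alpha(F)$. For $y\in J$, the choice $x=y$ gives $\tilde F(y)\le F_0(y)+\lambda$, while (\ref{a}) and (\ref{c}) give $\tilde F(y)\ge F_0(y)-\lambda$. Outside $J$ the function $|F_0-\tilde F|$ equals $F_0$ on the left and $1-F_0$ on the right, so it does not exceed its value at the nearer endpoint. Thus $\|F_0-\tilde F\|\le\lambda$. \hfill$\Box$

\medskip
The formula has a simple reading. A trimming can put at most $cP(I)$ on an interval $I$, so it falls short of the model there by at least $P_0(I)-cP(I)$. A half-line has one endpoint to absorb this deficit, and a bounded interval has two. The lemma says that nothing else obstructs the approximation.

\section{The central limit theorem and some consequences}\label{clt}

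From now on we abbreviate
$$d=d_K(F_0,R_\alpha(F)),\qquad d_n=d_K(F_0,R_\alpha(F_n)).$$
The letter $B$ denotes a Brownian bridge on $[0,1]$, and a maximum over the empty set is $-\infty$.

\subsection{The limit law}

Assume that $F_0$ and $F$ are continuous and that $F$ is strictly increasing, either on the whole line or just on the interval where $0<F<1$. Let $J$ be the closure of that interval in $[-\infty,\infty]$. The quantile function $F^{-1}$, extended by continuity, is an increasing homeomorphism from $[0,1]$ onto $J$. Hence
$$G(t)=F_0(F^{-1}(t))-ct,\qquad 0\le t\le1,$$
is continuous, and Lemma \ref{formula} gives $d=\Lambda(G)$. The points at which this maximum is attained form the sets
\begin{equation}\label{sets}
\begin{gathered}
T_1=\{t:\ G(t)=d\},\qquad T_2=\{t:\ 1-c-G(t)=d\},\\
T_3=\{(s,t):\ s\le t,\ \tfrac12(G(t)-G(s))=d\}.
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
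Let $\alpha\in[0,1)$, let $F_0$ and $F$ be continuous d.f.'s, and let $F$ be strictly increasing in the above sense. Then
\begin{equation}\label{limit}
\sqrt n\,(d_n-d)\ \underset{w}{\to}\ \frac1{1-\alpha}\max\Big(\max_{t\in T_1}B(t),\ \max_{t\in T_2}(-B(t)),\ \max_{(s,t)\in T_3}\tfrac12(B(t)-B(s))\Big).
\end{equation}
\end{theorem}

\cite{BIMa} describe the index sets differently. They introduce
$$U(t)=\sup_{s\ge t}G(s),\qquad L(t)=\inf_{s\le t}G(s),\qquad \tilde h_\alpha=\max\big(\min(V,0),\,1-c\big),$$
where $V=(U+L)/2$. Their sets are those of (\ref{sets}) with $\|\tilde h_\alpha-G\|$ in place of $d$, subject to the respective side conditions
\begin{equation}\label{side}
V(t)\ge0,\qquad V(t)\le1-c,\qquad \tfrac12(G(s)+G(t))\in[1-c,0].
\end{equation}
The next statement plays no part in the proof of Theorem \ref{main}. It serves only to match the two notations.

\begin{prop}\label{same}
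We have $\|\tilde h_\alpha-G\|=d$, and the three conditions in (\ref{side}) hold automatically on $T_1$, $T_2$ and $T_3$, respectively.
\end{prop}

\noindent\textbf{Proof.}
From $d=\Lambda(G)$ we get $G-d\le0$, $\ G+d\ge1-c$ and $U-L\le2d$. Since $L\le G\le U$, the last inequality gives $V\in[G-d,G+d]$. By the first two, truncating $V$ to $[1-c,0]$ keeps it in that interval. So $\|\tilde h_\alpha-G\|\le d$, and the reverse inequality is (\ref{easy}), as $\tilde h_\alpha$ is nonincreasing.

On $T_1$ we have $V\ge G-d=0$, and on $T_2$ we have $V\le G+d=1-c$. On $T_3$, the mean $\frac12(G(s)+G(t))$ equals both $G(t)-d\le0$ and $G(s)+d\ge1-c$. \hfill$\Box$

\medskip
Theorem \ref{main} is therefore Theorem 4.1 of \cite{BIMa} with two hypotheses deleted. One is the density condition on $F_0(X_1)$. The other is the nondegeneracy condition, which forbids equality in (\ref{side}) on the corresponding sets.

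\begin{ex}
{\em A Gaussian shift.} We recover a case computed by \cite{BIMa}. Let $F_0=\Phi$ be the standard normal d.f.\ and $F=\Phi(\cdot-\mu)$ with $\mu>0$. The function $F_0-cF$ increases from $0$ until $x^*=\mu/2-(\log c)/\mu$, and then decreases to $1-c$. The three terms of $\Lambda$ are thus $d$, $0$ and $d/2$, with $d=\Phi(x^*)-c\,\Phi(x^*-\mu)>0$. Hence $T_2=T_3=\emptyset$ and $T_1=\{t_0\}$, where $t_0=\Phi(x^*-\mu)$. The limit law is $N(0,c^2t_0(1-t_0))$. \hfill$\Box$
\end{ex}

\subsection{The null hypothesis and arbitrary distributions}

If $d=0$, then $G$ is nonincreasing and $G(0)=0$, so $0\in T_1$ and $V(0)=0$. The nondegeneracy condition of \cite{BIMa} thus excludes every $F\in\mathcal V_\alpha(F_0)$. Theorem \ref{main} covers these cases too.

\begin{ex}
{\em Limits under the null.} For $\alpha=0$ and $F=F_0$ we have $G=0$, and (\ref{limit}) is Kolmogorov's limit $\|B\|$. Now let $\alpha>0$ and $F=(1-\alpha)F_0+\alpha Q$, where $F_0$ and $Q$ are continuous d.f.'s. Then $F_0-cF=(1-c)Q$. If $Q$ is strictly increasing on the whole line, then $T_1=\{0\}$, $T_2=\{1\}$ and $T_3$ is the diagonal, so $\sqrt n\,d_n\to0$ in probability. If instead $F_0$ and $F$ are uniform on $(0,1)$ and $(0,c)$, then $G(t)=\min(0,1-ct)$ and
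$$\sqrt n\,d_n\ \underset{w}{\to}\ c\,\max\Big(\max_{t\le1-\alpha}B(t),\ \max_{s\le t\le1-\alpha}\tfrac12(B(t)-B(s))\Big).$$
In this last case $F_0(X_1)$ has an atom, so the density condition fails as well. \hfill$\Box$
\end{ex}

The remaining assumptions on $F_0$ and $F$ serve only to index the limit by $[0,1]$. In general, let $K$ be the closure in $[0,1]^2$ of $\{(F(x),F_0(x)):x\in[-\infty,\infty]\}$. This compact set is totally ordered by the coordinatewise order. For $p=(t,u)\in K$ put $G(p)=u-ct$ and $B(p)=B(t)$.

\begin{theorem}\label{general}
For arbitrary d.f.'s $F_0$ and $F$, the convergence (\ref{limit}) holds when the variables in (\ref{sets}) and (\ref{limit}) range over $K$.
\end{theorem}

\section{Conclusions}\label{conc}

The trimmed Kolmogorov distance is a supremum of affine functions of the d.f., just as the untrimmed distance is, and its limit theory needs no further tools. The regularity conditions of the original theorem came from the passage to quantiles and from differentiating a best approximation. They disappear together with those steps. As in the original result, the convergence is for a fixed $F$, and the limit depends on sets $T_i$ that are unknown in practice. We have not addressed their estimation.

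\section*{Appendix}

We use Donsker's theorem in the following form (\citealp{Donsker}; \citealp[Theorem 19.3]{vdV}). Let $E_n$ be the empirical d.f.\ of $n$ independent $U(0,1)$ variables, and put $B_n(t)=\sqrt n\,(t-E_n(t))$. Then $\mathbb E\,\psi(B_n)\to\mathbb E\,\psi(B)$ for every bounded, $\|\cdot\|$-continuous functional $\psi$ on the bounded functions on $[0,1]$. The sign chosen for $B_n$ is immaterial, since $-B$ is also a Brownian bridge. As usual, expectations may be read as outer expectations, so no measurability has to be checked.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Almost surely $F_n\circ F^{-1}=E_n$, the empirical d.f.\ of the uniform variables $F(X_i)$. Lemma \ref{formula}, applied on $J$ to $F$ and to $F_n$, gives
\begin{equation}\label{both}
d=\Lambda(G),\qquad d_n=\Lambda\big(G+cB_n/\sqrt n\big).
\end{equation}

We write $\Lambda$ as one supremum. Let $\Theta$ be the disjoint union of two copies of $[0,1]$ and the triangle $\{(s,t):0\le s\le t\le1\}$, a compact space. For a bounded function $z$ on $[0,1]$, let $\ell z$ be the function on $\Theta$ equal to
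$$z(t),\qquad -z(t),\qquad \tfrac12(z(t)-z(s))$$
on the three pieces. The map $\ell$ is linear and $\|\ell z\|=\|z\|$. If $e$ equals $1-c$ on the second piece and $0$ elsewhere, then $\Lambda(z)=\sup_\Theta(e+\ell z)$. Hence the gap $\Delta=d-e-\ell G$ is continuous with minimum $0$, and its zero set $T$ is the disjoint union of $T_1$, $T_2$ and $T_3$. Define
$$M_r(z)=\sup_\Theta\,(c\,\ell z-r\Delta)\quad(0<r<\infty),\qquad M_\infty(z)=\sup_T\,c\,\ell z .$$
These functionals are $c$-Lipschitz in $z$ and nonincreasing in $r\in(0,\infty]$. The right-hand side of (\ref{limit}) is $M_\infty(B)$. By (\ref{both}), the left-hand side $A_n=\sqrt n\,(d_n-d)$ equals $M_{\sqrt n}(B_n)$, so
\begin{equation}\label{sandwich}
M_\infty(B_n)\le A_n\le M_r(B_n)\qquad\mbox{whenever } n\ge r^2 .
\end{equation}

If $z$ is continuous, then $M_r(z)\downarrow M_\infty(z)$ as $r\to\infty$. Indeed, for $v>M_\infty(z)$ the compact set $\{c\,\ell z\ge v\}$ misses $T$. So $\Delta$ is bounded away from $0$ on it, and $M_r(z)\le v$ for large $r$.

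Finally, let $\varphi:\mathbb R\to\mathbb R$ be bounded, continuous and nondecreasing. For fixed $r$, (\ref{sandwich}) and Donsker's theorem give
$$\mathbb E\,\varphi(M_\infty(B))\le\liminf_n\mathbb E\,\varphi(A_n)\le\limsup_n\mathbb E\,\varphi(A_n)\le\mathbb E\,\varphi(M_r(B)).$$
Since $B$ has continuous paths, the last term decreases to the first as $r\to\infty$. Such functions $\varphi$ determine weak convergence on the line, and (\ref{limit}) follows. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{general}.}
We may take $X_i=F^{-1}(\xi_i)$ with $\xi_i$ independent and uniform, so that $F_n=E_n\circ F$. Put $B_n(p)=B_n(t)$ for $p=(t,u)\in K$. At $p=(F(x),F_0(x))$ we have
$$F_0(x)-cF(x)=G(p),\qquad F_0(x)-cF_n(x)=G(p)+cB_n(p)/\sqrt n .$$
The other points of $K$ are left limits $(F(x-),F_0(x-))$ at the countably many jumps of $F$ or $F_0$. Almost surely no $\xi_i$ equals one of these values $F(x-)$, and then both identities persist for the left limits. Adjoining to a function its left limit at $x$, placed immediately before $x$, does not change $\Lambda$. Hence Lemma \ref{formula} with $J=[-\infty,\infty]$ gives (\ref{both}), with $\Lambda$ computed over $K$.

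The rest of the preceding proof applies with $\Theta$ made of two copies of $K$ and the set $\{(p,q)\in K^2:p\le q\}$. This space is compact, and $G$ and $B$ are continuous on $K$. \hfill$\Box$

\end{document}
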